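\documentclass[3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{frontmatter}

\title{On the Failure of the Chi-Square Characterization of the Normal Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we disprove the $\chi^2$-conjecture of Kagan, Linnik and Rao, which asserts that only a normal population has a chi-square distributed sample variance. We encode the law of the sample variance of $n$ observations by the $\Lb^n(\R)$ norms of the density filtered at all scales, that is, by a one layer nonwindowed scattering transform with a Gaussian filter. For every sufficiently large $n$, we then construct non-Gaussian densities whose transform is exactly that of the Gaussian. These densities are real analytic and log-concave, and their ratio to the Gaussian density is uniformly as close to one as we wish. Lastly, we extend the counterexample to the Wishart law.
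\end{abstract}

\end{frontmatter}

\section{Introduction}
Much of small sample statistics rests on one exact law. If $X_1,\ldots,X_n$ are independent standard normal variables with sample mean $\overline X$, then
\begin{equation}
Q(X):=\sum_{l=1}^n (X_l-\overline X)^2
\end{equation}
has the $\chi^2_{n-1}$ distribution. Confidence intervals for a variance are built on this fact, and it is natural to ask whether any other population shares it.

The question appears in \cite[p.~466]{KLR}. We state it in the form given in \cite{EL}, where it is called the $\chi^2$-conjecture.

\begin{conjecture}
Fix $n\ge 2$, and let $X_1,\ldots,X_n$ be independent and identically distributed with variance $\sigma^2\in(0,\infty)$. If $Q(X)/\sigma^2$ has the $\chi^2_{n-1}$ distribution, then $X_1$ is normal.
\end{conjecture}

The conclusion is known to hold in the following situations; see \cite{EL} for this history.
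\begin{enumerate}
\item The sample size is $n=2$, or $X_1$ is symmetric \cite{Ruben74}.
\item The hypothesis holds for two different sample sizes \cite{Ruben75,Bondesson}.
\item The law of $X_1$ is infinitely divisible \cite{GK}.
\end{enumerate}
Additionally, the authors of \cite{EL} solved the analogous problem in free probability. There the solutions are the laws whose even free cumulants vanish beyond order two. By Cram\'er's theorem, this mechanism gives nothing but normal laws in classical probability. To our knowledge, the conjecture has not been decided for any $n\ge3$.

Our starting point comes from scattering transforms. In \cite{Mallat}, the author built translation invariant descriptors of a signal by filtering it at many scales, taking a modulus, and averaging. The authors of \cite{CHL} replaced the average by an $\Lb^q$ norm and allowed the scale to vary continuously. With one layer, their transform of $f$ is the function $\lambda\mapsto\|f\ast\psi_\lambda\|_q$. We use this idea with the Gaussian filter $\gamma_t(v)=(2\pi t)^{-1/2}e^{-v^2/2t}$ and with $q$ equal to the sample size:
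\begin{equation}
\Sc_n f(t):=\|f\ast\gamma_t\|_n,\qquad t>0.
\end{equation}
When $f$ is the density of $X_1$, the function $\Sc_nf$ carries exactly the same information as the law of $Q(X)$. For densities, the conjecture therefore says that this transform determines $\gamma:=\gamma_1$ up to translation.

The advantage of this formulation is that $\Sc_nf$ can be computed when $f$ is a superposition of modulated Gaussians. If a complex measure $M$ lists the frequencies and their amplitudes, then $\Sc_nf=\Sc_n\gamma$ holds as soon as
\begin{equation}\label{eq:freq}
r_*(M^{\otimes n})=0\ \text{ on }(0,\infty),\qquad\text{where } r:=\sqrt Q.
\end{equation}
To obtain a positive $f$, we look for a solution that is close to $\delta_0$ and has Gaussian decay.

The decay is the difficulty. A frequency $\xi$ creates an error at the radius $r=\sqrt2\xi$ through the vector $(\xi,-\xi,0,\ldots,0)$. The linearization at $\delta_0$ removes that error with the larger frequency $r\sqrt{n/(n-1)}$, so every round of corrections loses a fixed part of the decay rate. Vectors close to $(\tau,-\frac{\tau}{n-1},\ldots,-\frac{\tau}{n-1})$ cause no such loss. We make them available by planting atoms at all scales, and we solve \eqref{eq:freq} near the resulting measure.

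\begin{remark}
The paper \cite{CHL} treats wavelets and $q\in[1,2]$. We borrow its transform, but not its Littlewood--Paley estimates. Cancelling errors through the interactions of added oscillations is an idea that goes back to \cite{Nash}. The competition between the two shapes of zero sum vectors above also occurs in the entropy inequalities of \cite{HU}. No theorem from these papers is used below.
\end{remark}

The paper is arranged as follows. Section 2 fixes notation and reduces the problem to \eqref{eq:freq}. Section 3 constructs a weight that prescribes the positions and sizes of the atoms. In Section 4, we identify the interactions that dominate at each radius, and in Section 5 we use them to solve \eqref{eq:freq}. Section 6 contains the counterexamples. Our contributions are the following:
\begin{itemize}
\item We prove that the $\chi^2$-conjecture is false for every sample size $n\ge n_0$, where $n_0$ is an absolute constant (Theorem \ref{thm:main}).
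\item We show that it remains false for real analytic, log-concave densities $f$ with $\|f/\gamma-1\|_\infty$ arbitrarily small.
\item We show that, for the same sample sizes, the Wishart law of the sample covariance matrix does not characterize the multivariate normal law (Corollary \ref{cor:wishart}).
\end{itemize}

\section{Notation and Basic Properties}
We first collect notation, and then we pass from densities to an equation for measures.

\subsection{Vectors and Measures}
Set $N=n-1$, and write $\iu$ for the imaginary unit. The Euclidean and $\ell^1$ norms of a vector are $|x|$ and $|x|_1$. For $x\in\R^n$, let $S=S(x)=\sum_lx_l$, so that $Q(x)=\sum_l x_l^2-S^2/n$. We call $r(x)=\sqrt{Q(x)}$ the \emph{radius} of $x$. It is the length of an orthogonal projection of $x$, so it is $1$-Lipschitz. We often write $x=(\tau,-y)$ with $y\in\R^N$, and then
\begin{equation}\label{eq:dr}
\frac{\partial r}{\partial\tau}=\frac{\tau-S/n}{r},\qquad
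\frac{\partial r}{\partial y_l}=\frac{y_l+S/n}{r}.
\end{equation}
Two vectors are \emph{equivalent} if they agree up to a permutation of the coordinates and an overall sign.

Measures are complex Borel measures that are finite on bounded sets, and $r_*$ is the pushforward by $r$. A measure $b$ on $\R$ is \emph{Hermitian} if $b(-E)=\overline{b(E)}$. We use the two norms
\[
\|b\|_{(0)}:=\sup_t|b|([t,t+1]),\qquad
\|b\|_{(1)}:=\sup_t\,(1+|t|)\,|b|([t,t+1]).
\]

\subsection{Gaussian Filters}
Completing the square gives
\begin{equation}\label{eq:product}
\int_\R\prod_{l=1}^n\gamma_t(v-z_l)\,dv=\|\gamma_t\|_n^n\,e^{-Q(z)/2t}
\end{equation}
for real $z$. By analytic continuation it also holds for $z\in\mathbb C^n$, with $Q$ read as a polynomial.

\begin{lemma}\label{lem:profile}
Let $X_1,\ldots,X_n$ be independent with density $f$. Then $Q(X)$ has the $\chi^2_{n-1}$ distribution if and only if $\Sc_nf=\Sc_n\gamma$.
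\end{lemma}
\begin{proof}
Integrating \eqref{eq:product} against $f^{\otimes n}$ yields $\Sc_nf(t)^n=\|\gamma_t\|_n^n\,\mathbb E\,e^{-Q(X)/2t}$. A law on $[0,\infty)$ is determined by its Laplace transform.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $M$ be a Hermitian measure that satisfies \eqref{eq:freq} and $\int e^{\xi^2/2}\,d|M-\delta_0|<1$. Then
\begin{equation}\label{eq:density}
f(v):=\frac{1}{M(\R)}\int\gamma(v-\iu\xi)\,dM(\xi)
=\frac{\gamma(v)}{M(\R)}\int e^{\iu\xi v+\xi^2/2}\,dM(\xi)
\end{equation}
is a probability density with $\Sc_nf=\Sc_n\gamma$.
\end{proposition}
\begin{proof}
The last integral and $M(\R)$ are real and differ from $1$ by less than $1$, so $f>0$. For $t\ge0$ we have $|\gamma_{1+t}(v-\iu\xi)|\le\gamma_{1+t}(v)e^{\xi^2/2}$, which justifies each use of Fubini's theorem. Thus $\int f=1$ and $f\ast\gamma_t=M(\R)^{-1}\int\gamma_{1+t}(\cdot-\iu\xi)\,dM(\xi)$. By \eqref{eq:product},
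\[
\Sc_nf(t)^n=\frac{\|\gamma_{1+t}\|_n^n}{M(\R)^n}\int e^{r(x)^2/(2+2t)}\,dM^{\otimes n}(x).
\]
By \eqref{eq:freq}, $r_*(M^{\otimes n})=M(\R)^n\delta_0$. The right side is therefore $\|\gamma_{1+t}\|_n^n=\Sc_n\gamma(t)^n$.
\end{proof}

\subsection{Weights}
Let $\varphi$ be an even continuous function with $\varphi(0)=0$ that increases to infinity on $[0,\infty)$. Define the \emph{cost}, the \emph{value} and the \emph{defect} by
\begin{equation}
H(x):=S(x)^2+\sum_{l=1}^n\varphi(x_l),\qquad
V(r):=\min_{r(x)=r}H(x),\qquad
D(x):=H(x)-V(r(x))\ge0.
\end{equation}
Given $\Lambda\ge2$ and a Hermitian measure $b$ with $\|b\|_{(0)}<\infty$, set
\begin{equation}\label{eq:M}
M:=e^{-\Lambda(n\xi^2+\varphi(\xi))}\,b,\qquad
\Ec(b):=r_*\big(e^{-\Lambda D}\re b^{\otimes n}\big)\big|_{(0,\infty)}.
\end{equation}
We have $\sum_l(nx_l^2+\varphi(x_l))=nr^2+V(r)+D(x)$, and the imaginary part of $b^{\otimes n}$ is odd. Hence $M$ satisfies \eqref{eq:freq} exactly when $\Ec(b)=0$. For large $\Lambda$, this equation is governed by the vectors of small defect.

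\section{Construction of the Weight}
In Sections 3 and 4, $n$ is large. The symbols $o(\cdot)$ and $\sim$ refer to $n\to\infty$ and are uniform in all other variables. Positive constants $c,C$ are absolute, while $c_n,C_n$ depend only on $n$. Put
\[
J=\lfloor\log\log n\rfloor,\quad B=N^{1/(3J+1/2)},\quad K=B^{J+1/2},\quad
a_*=3^{J+1}K,\quad \eps=\frac{3^{-J}}{10},\quad\varrho=10^{-3}.
\]
Notice that $C^J=B^{o(1)}$, $B=N^{o(1)}$, $K=N^{1/3+o(1)}$ and $\eps a_*=0.3K$.

\subsection{Nodes and Cores}
We will choose \emph{corners} $0=\kappa_0<\kappa_1<\cdots$ and slopes $K=a_0<a_1<\cdots$. \emph{Block} $i$ is the interval $[\kappa_i,\kappa_{i+1}]$. Let $P$ be the even convex function with $P(0)=0$ and slope $a_i$ on block $i$. Write $a(t)=a_i$ for $\kappa_i\le|t|<\kappa_{i+1}$.

We will also choose \emph{nodes} $0=\sigma_0<\sigma_1<\cdots$, which include the corners. A node that is not a corner is \emph{inner}, and the interval between two consecutive nodes is a \emph{gap}. Let $\psi_0$ be affine on each gap, equal to $0$ at the corners, and equal to $\frac12(\eps a_i)^2$ at the inner nodes of block $i$. On a gap $[\sigma,\sigma']$ of block $i$, define
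\begin{equation}\label{eq:psi}
\psi(t):=\psi_0(t)+\frac65\,\eps a_i\,\frac{(t-\sigma)(\sigma'-t)}{\sigma'-\sigma}.
\end{equation}
Extend $\psi$ evenly. Our weight is $\varphi:=P+\psi$. It will have the following properties:
\begin{itemize}
\item[(W1)] For each $j\ge0$ there are nodes $g_j\sim B^j$ and $h_j\sim\sqrt2B^j$, called a \emph{generator} and its \emph{partner}, and $g_0=1$. The positive corners are the generators together with $h_0,\ldots,h_J$. The slope is multiplied by $1+\sqrt2+o(1)$ at each generator. For $j\le J$, the slope just after $h_j$ is $3^{j+1}K$.
\item[(W2)] There are no inner nodes below $h_J$. Above $h_J$, each gap of block $i$ has length $\sim\eps a_i$.
\end{itemize}

Next we define a path $y^0=0,y^1,y^2,\ldots$ in $\R^N$. Step $m$ leads from $y^m$ to $y^{m+1}$ and moves one coordinate to the next node. The coordinates cross block $0$ one after another, then they cross block $1$ one after another, and so on. Thus the coordinates of $y^m$ are nodes of one block, at most one of them is inner, and their indices add up to $m$.

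Let $s_m=\sum_ly^m_l$, $d_m=s_{m+1}-s_m$ and $r_m(\tau)=r(\tau,-y^m)$. If $\lambda_m$ is the slope of the chord of $\varphi$ over the gap crossed in step $m$, then
\begin{equation}\label{eq:step}
H(\tau,-y^m)-H(\tau,-y^{m+1})=d_m(2\tau-s_m-s_{m+1}-\lambda_m).
\end{equation}
With this in mind, define
\begin{equation}\label{eq:tm}
t_m:=\frac{s_m+s_{m+1}+\lambda_m}{2}-\frac{K+a_*}{4s_m+2K},\qquad
I_m:=\Big[t_{m-1}-\frac{d_{m-1}}4,\ t_m+\frac{d_m}4\Big],
\end{equation}
where the left endpoint of $I_0$ is taken to be $0$. The second term of $t_m$ accounts for the change of radius during a step, and it only matters when $s_m\le 2KB^{1/4}$. The \emph{core} $I_m^\circ$ consists of the points of $I_m$ whose distance from every other $I_{m'}$ exceeds $\varrho$.

\begin{lemma}\label{lem:basic}
Assume (W1) and (W2). Then the following hold.
\begin{enumerate}
\item[(i)] We have $0\le\psi\le2\eps P$ and $|\psi'|\le2\eps a$. Each gap of block $i$ has length between $0.4$ and $(1+o(1))\eps a_i$.
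\item[(ii)] For $0<t\le t'$,
\[
a(t')\le Ca(t)(t'/t)^{1/4},\qquad ta(t)\le CP(t),\qquad a(Nt)\le C^Ja(t),\qquad a(t)\ge(1+t)^{c_n}.
\]
Also, $a(t/N)=o(\eps a(t))$ for $t\ge N/2$, and $a(t)=o(t)$ for $t\ge KB^{1/4}$.
\item[(iii)] If step $m$ is in block $i$, then $t_m-s_m\sim a_i/2$. Both endpoints of $I_m$ increase with $m$, and the distance from $I_{m-1}$ to $I_{m+1}$ is at least $0.06$. In particular, every core is nonempty.
\item[(iv)] For $m\ge1$ and $\tau\in I_m$, we have $\tau>s_m$ and $|y^m|=o(\tau)$. At $(\tau,-y^m)$ we have $r\sim\tau$, $\partial_\tau r\sim1$ and $0<\partial_{y_l}r=o(1)$. Moreover,
\begin{equation}\label{eq:mono}
r_{m'}(\tau')-r_m(\tau)\ge\tfrac12(\tau'-\tau)\qquad
(0\le m\le m',\ \tau\in I_m,\ \tau'\in I_{m'},\ \tau\le\tau').
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:psi} and (W2), since the gaps below $h_J$ have length at most $2B^J=o(\eps K)$.

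For (ii), note that the slope grows by a factor between $2.4$ and $3$ from one generator to the next, and that $N=B^{3J+1/2}$. This gives the displayed bounds, using $P(t)\ge\frac t2a(\frac t2)$. It also gives $a(t/N)\le C\,2.4^{-3J}a(t)$ for $t\ge N/2$, and $a(t)/t\le C3^J(K/t)^{3/4}$ for $t\ge K$.

The first claim in (iii) follows from (i). If $y^m$ has no inner coordinate, then $\lambda_m\ge\lambda_{m-1}$. Otherwise $d_{m-1}\sim d_m\sim\eps a_i$ and $\lambda_m-\lambda_{m-1}\ge-(\frac12+o(1))\eps a_i$. The quantity subtracted in \eqref{eq:tm} decreases with $m$. Hence $t_m-t_{m-1}\ge\frac13(d_{m-1}+d_m)$ in both cases, which proves (iii).

For (iv), part (iii) gives $\tau\ge s_m+K/3$. The coordinates of $y^m$ are at most $\max(1,2Bs_m/N)=o(\tau)$, so $|y^m|^2=o(\tau s_m)$. Now apply \eqref{eq:dr}. To obtain \eqref{eq:mono}, first raise $\tau$ to $\tau'$. Then follow the path from $y^m$ to $y^{m'}$, along which $S>0$ and $r$ increases.
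\end{proof}

\subsection{Placement of the Nodes}
Suppose that each node $\sigma_k$ lies in a core $I^\circ_{m(k)}$. We then write $x^k=(\sigma_k,-y^{m(k)})$, and we call the coordinates of $y^{m(k)}$ the \emph{parents} of $\sigma_k$.

\begin{proposition}\label{prop:weight}
For large $n$, the nodes and slopes can be chosen so that (W1), (W2) and the following hold:
\begin{itemize}
\item[(W3)] Each node $\sigma_k$ lies in a core $I^\circ_{m(k)}$. For $k\ge1$, the number $k+m(k)$ is even if $\sigma_k$ is a partner, and odd otherwise.
\item[(W4)] If $\sigma_k=h_j$, then $x^k$ has the same radius $\sqrt2g_j$ and the same cost $2P(g_j)$ as $(g_j,-g_j,0,\ldots,0)$.
\item[(W5)] For $j>J$, the inner partner $h_j$ is a parent of $g_{j+3J+1}$ and of no other node.
\end{itemize}
\end{proposition}
\begin{proof}
For $j\le J$, set $\sigma_{2j+1}=g_j=B^j$ and $\sigma_{2j+2}=h_j=\sqrt{2n/N}\,g_j$. Define the slope on $[g_j,h_j]$ by $h_j^2+P(h_j)=2P(g_j)$. Since $h_j^2=o(Kg_j)$, this agrees with (W1). These nodes are $o(K)$, so they lie in $I_0^\circ$ and satisfy (W3) and (W4).

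We continue by induction on $j>J$. Suppose that $\varphi$ is known up to the corner $\kappa$ that will precede $g_j$, and that $h_{j-1}$ and the slope $a$ after $\kappa$ are known. This determines all cores below $N\kappa$, which is much larger than $B^j$. The estimates of Lemma \ref{lem:basic} apply to the part already constructed.

\emph{The generator and its partner.} Consider the block containing $B^j/N=B^{j-3J-1/2}$. It also contains $[B^j/(2N),2B^j/N]$. Let $\ell=o(B^j)$ be its length, $a'$ its slope, and $d\ge1$ the length of one of its gaps. All of its gaps have length $\sim d$. It contains an inner partner exactly when $j>4J+1$, namely $h_{j-3J-1}$.

Choose $m$ with $s_m\sim B^j$ such that $y^m$ has this inner partner as a coordinate if $j>4J+1$, and has no inner coordinate otherwise. In both cases $\lambda_m\ge\lambda_{m-1}$, so $I_m^\circ$ has length at least $(\frac12-o(1))d-2\varrho$. On the other hand, by Lemma \ref{lem:basic}(iv), consecutive intervals $r_{m'}(I^\circ_{m'})$ near $\sqrt2B^j$ are at most $(\frac12+o(1))d+2\varrho$ apart. Therefore $\sqrt2I_m^\circ$ meets one of them, and we can choose
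\[
g_j\in I_m^\circ,\qquad h_j\in I_{m'}^\circ,\qquad r_{m'}(h_j)=\sqrt2g_j.
\]

When $j>4J+1$, we must keep the inner partner out of $y^{m'}$. The path vectors that contain it have sums in a single coset of $\ell\mathbb Z$. Replace $m$ by the next index with the same inner coordinate. This raises $s_m$ by $\ell$. Since $a'=o(\ell)$, Lemma \ref{lem:basic}(iii) and (iv) show that it raises $s_{m'}$ by $(\sqrt2+o(1))\ell$. So at least one of the two choices is acceptable.

\emph{The remaining nodes.} Cut $[\kappa,g_j]$ at $h_{j-1}$ if that partner is inner. Each piece is much longer than $\eps a$. Working from left to right, divide each piece into equal parts of length $\sim\eps a$, and choose the parity of their number so that the right endpoint satisfies (W3).

When $j=J+1$, the first division point is $\sim0.3K$. It lies in $I_0^\circ$ and has the odd index $2J+3$, so we keep it. Every other division point $\tau$ exceeds $0.55K$, and hence exceeds $t_0$. We have $t_m-t_{m-1}\le2$ for $m<N$, while for $m\ge N$ the differences $t_m-t_{m-1}$ near $\tau$ are at most $Ca(\tau/N)$. Both bounds are $o(\eps a)$. Also, $y^m$ and $y^{m+2}$ never both contain an inner partner. We can thus move $\tau$ by $o(\eps a)$ into a core that satisfies (W3) and (W5). This preserves (W2).

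\emph{The next slope.} Condition (W4) requires the slope $\tilde a$ after $g_j$ to solve
\[
\tilde a(h_j-g_j)+\tfrac12(\eps\tilde a)^2=P(g_j)-(h_j-s_{m'})^2-\sum_l\varphi(y^{m'}_l).
\]
The two subtracted terms are $O(a'g_j)$. We have $a'=o(a)$, $a=o(g_j)$ and $P(g_j)\sim ag_j$. Hence there is a unique positive solution, and $\tilde a\sim(1+\sqrt2)a$. This completes the induction.
\end{proof}

We fix this weight for the rest of the paper.

\section{Stability of the Minimizers}
We now show that a vector of small defect is close to some $(\tau,-y^m)$ with $\tau\in I_m$, or to some $(g_j,-g_j,0,\ldots,0)$. Call $x\ne0$ \emph{low} if $D(x)\le P(|x|)/n$. We will use the following consequence of Lemma \ref{lem:basic}(ii) several times:
\begin{equation}\label{eq:small}
|t|=o(R)\quad\Longrightarrow\quad a(R)\,|t|/R=o(a(t)).
\end{equation}

\subsection{The Shape of Low Vectors}
\begin{lemma}\label{lem:value}
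The function $V$ is increasing and locally Lipschitz, with $V(r)\le(1+o(1))P(r)$ and $V'(r)\le Ca(r)$.
\end{lemma}
\begin{proof}
For $r\le K$, test with $(\tau,0,\ldots,0)$, where $\tau\sim r$. Here $\tau^2=o(P(r))$, because either $r\le KB^{-1/4}$ or $P(r)\sim a_*r$. For $r\ge K$, test with $(\tau,-\tau/N,\ldots,-\tau/N)$. Here $S=0$ and $N\varphi(\tau/N)\le2ra(r/N)=o(P(r))$. This proves the upper bound.

Since $0\le t\varphi'(t)\le C\varphi(t)$, we have $H(x)\le H(\theta x)\le\theta^CH(x)$ for $\theta\ge1$. Hence $V(r)\le V(\theta r)\le\theta^CV(r)$, which gives the other claims.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $x$ be low, with $|x_1|\ge|x_2|\ge\cdots$. Then either $|x_1|\sim|x|$, or there is a $j$ such that $|x_1|\sim|x_2|\sim g_j$ and $|x|\sim\sqrt2g_j$.
\end{lemma}
\begin{proof}
Let $\pi(0)=0$, and let $\pi$ have slopes $1$, $1+\sqrt2$ and $\alpha$ on $[0,1]$, $[1,\sqrt2]$ and $[\sqrt2,\infty)$, where $\alpha\in\{1+\sqrt2,3\}$. We first show that
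\begin{equation}\label{eq:twopoint}
F(u,v):=\pi(u)+\pi(v)-\pi\big(\sqrt{u^2+v^2}\big)\ge0\qquad(0<v\le u),
\end{equation}
with equality only at $u=v=1$.

We have $\sqrt{u^2+v^2}-u\le(\sqrt2-1)v$. If $\alpha=1+\sqrt2$ or $u^2+v^2\le2$, it follows that $F\ge\pi(v)-v\ge0$, and equality forces $u=v$, $u\ge1$ and $v\le1$. In the remaining case, $\alpha=3$ and $u>1$. The function $F$ is nondecreasing in each variable beyond $\sqrt2$, so we may assume $u,v\le\sqrt2$. It is concave on $[1,\sqrt2]\times[0,1]$ and on $[1,\sqrt2]^2$, and it is nonnegative at their vertices. Since
\[
F(\sqrt2,1)=1-3(\sqrt3-\sqrt2)>0,\qquad F(\sqrt2,\sqrt2)=3\sqrt2-4>0,
\]
we get $F>0$ when $u>1$ and $v>0$. This proves \eqref{eq:twopoint}.

It suffices to prove the lemma along a subsequence of any sequence of low vectors with $n\to\infty$. The functions $p_n(t)=P(|x|t)/P(|x|)$ are $C$-Lipschitz on $[0,1]$ and satisfy $p_n(t)\ge ct^{5/4}$. By (W1), a subsequence converges uniformly to a function $p$. Either $p(t)=t$, or $p(t)=\pi(\lambda t)/\pi(\lambda)$ with $\lambda=\lim|x|/g_j\in(0,\infty)$ for suitable indices $j$.

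By Lemma \ref{lem:value}, $\sum_lp_n(|x_l|/|x|)\le1+o(1)$. In particular $|x_l|/|x|\le Cl^{-4/5}$, so a further subsequence of the vectors $(|x_l|/|x|)_l$ converges in $\ell^2$ to a unit vector $(z_l)$. Fatou's lemma gives $\sum_lp(z_l)\le p(1)$. If $p(t)=t$, this forces $z_1=1$. Otherwise, repeated use of \eqref{eq:twopoint} gives $\sum_lp(z_l)\ge p(1)$, with equality only if $z_1=1$, or if $\lambda z_1=\lambda z_2=1$ and $z_3=0$.
\end{proof}

\subsection{Stability When Two Coordinates Are Large}
\begin{lemma}\label{lem:pair}
Let $x=(g_j+u,\pm(g_j+v),z)$, where $|u|+|v|+|z|=o(g_j)$. Then
\[
D(x)\ge S(x)^2+ca(g_j)(|u|+|v|)+|z|_1.
\]
\end{lemma}
\begin{proof}
Write $g=g_j$ and $h_j=\sigma_k$, let $a$ be the slope just before $g$, and put $w=|x|-\sqrt2g$. We test $V(|x|)$ with the multiple of $x^k$ that has radius $|x|$. By (W1) and (W4), $H(x^k)-\varphi(h_j)=o(ag)$, so this part of the cost changes by $o(a|w|)$ under the scaling. Thus
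\[
V(r(x))\le V(|x|)\le2P(g)+\alpha aw+o(a|w|),
\]
where $\alpha\in\{1+\sqrt2,3\}$ depends on $j$ and on the sign of $w$. Furthermore,
\[
w=\frac{u+v}{\sqrt2}+o(|u|+|v|)+O(|z|^2/g),
\]
and $a|z|^2/g=o(\sum_l\varphi(z_l))$ by \eqref{eq:small}. The slopes of $P$ on the two sides of $g$ are $a$ and $(1+\sqrt2+o(1))a$, whereas $1.7<\alpha/\sqrt2<2.2$. Hence
\[
\varphi(g+u)-P(g)-\alpha au/\sqrt2\ge0.2a|u|,
\]
and likewise for $v$. Add these estimates and use $\varphi(z_l)\ge K|z_l|$.
\end{proof}

\subsection{Stability When One Coordinate Is Large}
\begin{lemma}\label{lem:top}
Let $x=(\tau,-y)$ be low, with $\tau\sim|x|$. If $D(x)\le c_na(\tau)$ with $c_n$ small enough, then after a permutation of $y$ there is an $m$ such that
\[
\tau\in I_m\qquad\text{and}\qquad a(\tau)\,|y-y^m|_1\le C_nD(x).
\]
\end{lemma}
\begin{proof}
We keep $\tau$ fixed and write $D(y)$ for $D(\tau,-y)$. Let $s=\sum_ly_l$. We have $|y|=o(\tau)$, $r(x)\sim\tau$ and $(\tau-s)^2\le H(x)\le C\tau a(\tau)$. Consequently,
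\begin{equation}\label{eq:ranges}
|s|\le2KB^{1/4}\ \text{ if }\tau\le KB^{1/4},\qquad\qquad
s\sim\tau\ \text{ if }\tau>KB^{1/4}.
\end{equation}
In the first two steps we find a vector $\hat y$, whose coordinates are nodes of a single block, such that
\begin{equation}\label{eq:round}
D(\hat y)+a(\tau)|y-\hat y|_1\le C_nD(y).
\end{equation}

\emph{Step 1: The case $\tau\le0.49K$ or $s\le0$.} Take $\hat y=0$, and put $s_+=\max(s,0)$. Since $r(x)^2-r_0(\tau)^2\le|y|^2+2\tau s_+/n$, Lemma \ref{lem:value} gives
\[
D(y)-D(0)\ge\sum_l\varphi(y_l)-2\tau s_+-Ca(\tau)\Big(\frac{|y|^2}{\tau}+\frac{s_+}{n}\Big).
\]
Here $2\tau s_+\le0.98K|y|_1$, and $a(\tau)\le a_*$ by \eqref{eq:ranges}. Using \eqref{eq:small}, the right side is at least $0.01K|y|_1$. This proves \eqref{eq:round}.

\emph{Step 2: The case $\tau>0.49K$ and $s>0$.} On the cube $[\kappa_i,\kappa_{i+1}]^N$ we have $r\ge\tau/\sqrt2$. By \eqref{eq:dr} and Lemma \ref{lem:value}, $V(r)$ is Lipschitz in each coordinate on this cube, with constant
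\[
\eta_i:=Ca(\tau)\Big(\frac{\kappa_{i+1}}{\tau}+\frac1n\Big).
\]
Call block $i$ \emph{relevant} if $N\kappa_i-1\le s\le N\kappa_{i+1}+1$. By \eqref{eq:ranges}, a relevant block satisfies $\kappa_{i+1}=o(\tau)$ and $a(\tau)\le C^Ja_i$. If $\tau\le KB^{1/4}$, then $i=0$ and $\eta_0=O(3^J)$. If $\tau>KB^{1/4}$, then
\begin{equation}\label{eq:eta}
\eta_i=o(d)\quad\text{for every gap length $d$ of a relevant block $i$.}
\end{equation}
Indeed, for $i=0$ we have $\eta_0=o(1)$. For $i\ge1$ we have $\eta_i\le C^JBa_i/N$, which is always $o(\eps a_i)$ and is $o(1)$ for the blocks below $h_J$. So $\eta_i=o(\eps a_i)$ in every case.

Choose $i$ with $\kappa_i\le s/N\le\kappa_{i+1}$. We first move $y$ into the cube. Let $e_l$ be the distance from $y_l$ to block $i$. Move each coordinate to the nearest point of the block. Then restore the sum $s$ by further moves inside the block, of total length at most $\sum_le_l$. Call the result $y'$. The slope grows by a factor of at least $1.2$ at each positive corner, and it changes sign at $0$. Therefore
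\[
\sum_lP(y_l)-\sum_lP(y'_l)\ge c\sum_l\max(a_i,a(y_l))\,e_l.
\]
The sum of the values of $\psi$ increases by at most $2\eps a_i\sum_le_l$, and $r^2$ decreases by at most $2\sum_l(|y_l|+\kappa_{i+1})e_l$. By Lemma \ref{lem:value} and \eqref{eq:small}, both effects are of lower order. Thus
\[
D(y)\ge D(y')+ca_i|y-y'|_1.
\]

Next we round to the nodes. Let one coordinate $t$ vary in a gap $[\sigma,\sigma']$ of length $d$, and put $\chi(t)=(t-\sigma)(\sigma'-t)/d$. The function $H$ exceeds its chord over the gap by $(\frac65\eps a_i-d)\chi(t)$, and $V(r)$ differs from its chord by at most $2\eta_i\chi(t)$. Hence $D$ exceeds its chord by at least $0.1\eps a_i\chi(t)$. Since $D\ge0$, the chord is at least half of the value of $D$ at the nearer endpoint. Also, $\chi(t)$ is at least half of the distance to that endpoint. Rounding the $N$ coordinates in turn gives a vector $\hat y$ with
\[
D(y')\ge2^{-N}\big(D(\hat y)+0.1\eps a_i|y'-\hat y|_1\big),
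\]
and \eqref{eq:round} follows.

\emph{Step 3: The vector $\hat y$ lies on the path.} Suppose that $\hat y$ has two inner coordinates. Let $y^*$ be a vector in the same cube, with the same sum, that has at most one coordinate in the interior of the block. The extreme points of this slice of the cube are the permutations of $y^*$, so $|y^*|\ge|\hat y|$. Passing from $\hat y$ to $y^*$ therefore does not decrease $V(r)$. It changes neither $S$ nor the sum of the values of $P$. By \eqref{eq:psi},
\[
D(\hat y)\ge\sum_l\psi(\hat y_l)-\sum_l\psi(y^*_l)\ge(1-0.8-o(1))(\eps a_i)^2.
\]
For small $c_n$ this contradicts \eqref{eq:round}. So we may assume that $\hat y=y^m$ and $|s-s_m|\le1$.

\emph{Step 4: The location of $\tau$.} If $\tau\le0.49K$, then $m=0$ and $\tau\in I_0$.

Suppose that $\tau>KB^{1/4}$. Steps $m-1$ and $m$ of the path lie in relevant blocks, and the second term in \eqref{eq:tm} is $o(1)$. By \eqref{eq:step} and \eqref{eq:eta},
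\[
D(y^{m'})-D(y^{m'+1})=2d_{m'}(\tau-t_{m'})+o(d_{m'}^2),\qquad m'=m-1,m.
\]
If $\tau\notin I_m$, then $D(y^m)\ge d_{m'}^2/4$ for one of these two indices. Since $d_{m'}\ge0.4$ and $a(\tau)\le C_nd_{m'}$, this contradicts \eqref{eq:round} for small $c_n$.

Finally, suppose that $0.49K<\tau\le KB^{1/4}$. Then $y^m$ consists of $m\le3KB^{1/4}$ ones and $N-m$ zeros, so
\[
r_m(\tau)^2=\tau^2+m-(\tau-m)^2/n,\qquad H(\tau,-y^m)=(\tau-m)^2+Km+\varphi(\tau).
\]
The solutions of $r_{m\pm1}(\tau_\pm)=r_m(\tau)$ are $\tau_\pm=\tau\mp(1+O(N^{-1/2}))/(2\tau)$. In this range $P'=a_*$. Both ends of every gap in this range are inner, so $|\psi'|\le\frac65\eps a_*=0.36K$, and $0.36K/(2\tau)<0.37$. Comparing the costs at equal radius, we obtain
\[
D(y^m)\ge\pm\Theta(\tau)-1.37-o(1),\qquad
\Theta(\tau):=2(\tau-m)-K+\frac{2(\tau-m)+a_*}{2\tau}.
\]
When $m=0$, only the plus sign is used. Put $\tau_m=t_m-\frac12$. From \eqref{eq:tm} we get $\Theta(\tau_m)=o(1)$, and $\Theta'=2+o(1)$ on $[0.49K,\infty)$. The endpoints of $I_m$ are $\tau_m\pm\frac34+o(1)$, apart from the left endpoint of $I_0$. Thus $\tau\notin I_m$ implies $D(y^m)\ge1.5-1.37-o(1)\ge0.1$. Since $a(\tau)=a_*$, this again contradicts \eqref{eq:round} for small $c_n$.
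\end{proof}

\begin{theorem}\label{thm:structure}
For large $n$ there is a $c_n>0$ such that every $x$ with $D(x)<c_na(|x|)$ is equivalent to a vector of one of the following two types:
\begin{enumerate}
\item[(A)] $(\tau,-y)$, where $\tau\in I_m$ and $|y-y^m|_1\le\varrho$. If $m\ge1$, then also $D(x)\ge c_na(\tau)|y-y^m|_1$.
\item[(B)] $(g_j+u,-g_j-v,z)$, where $|u|,|v|\le\varrho$ and $|z|_1\le D(x)\le a(2g_j)$.
\end{enumerate}
Moreover, for every $r>0$ there are $m$ and $\tau\in I_m$ such that $r_m(\tau)=r$ and $D(\tau,-y^m)=0$.
\end{theorem}
\begin{proof}
If $|x|\le\varrho/n$, then $x$ is of type (A) with $m=0$. Otherwise $x$ is low, provided that $c_n$ is small, and we apply Lemmas \ref{lem:shape}, \ref{lem:pair} and \ref{lem:top}. The plus sign in Lemma \ref{lem:pair} cannot occur. It would give $2g_j\le|S|+|u|+|v|+|z|_1$, and hence $D(x)\ge cg_j$, whereas $a(|x|)\le C_ng_j$.

For the last claim, take a minimizer of radius $r$, which is low. By the same three lemmas, it is equivalent either to $(\tau,-y^m)$ with $\tau\in I_m$, or to $(g_j,-g_j,0,\ldots,0)$. In the second case, (W4) supplies a minimizer of the first form.
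\end{proof}

\section{Cancellation of the Frequency Interactions}
We now fix a large $n$ and solve $\Ec(b)=0$ for large $\Lambda$. From here on, $c$ and $C$ may depend on $n$, but never on $\Lambda$.

\subsection{The Base Measure and the Lift}
Define the Hermitian measure
\[
b_0:=\delta_0+\sum_{k\ge1}\big(\beta_k\delta_{\sigma_k}+\overline{\beta_k}\,\delta_{-\sigma_k}\big)
\]
as follows. Set $\beta_k=\iu^k$ if $\sigma_k$ is not a partner, including $k=0$. If $y^m=(\sigma_{k_1},\ldots,\sigma_{k_N})$ has $\mu_m$ distinct permutations, put
\[
w_m:=2n\mu_m\,\overline{\beta_{k_1}\cdots\beta_{k_N}}.
\]
For a partner $\sigma_k$, define $\beta_k$ recursively by
\begin{equation}\label{eq:partner}
\beta_kw_{m(k)}=-nN.
\end{equation}
By (W3), $\beta_k\in\iu^k\R$ and $w_m\in\iu^m\R$. By (W5), only finitely many partners have a partner among their parents. Hence $c\le|\beta_k|,|w_m|\le C$.

We will correct $b_0$ by a Hermitian measure $Lu$, where $u$ is a real measure on the radii. Let $E_m$ be the Borel set of $r>0$ for which $m$ is the least index provided by the last claim of Theorem \ref{thm:structure}. Put
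\[
U_k:=[\sigma_k-\varrho,\sigma_k+\varrho],\qquad W_k:=r_{m(k)}\big(U_k\cap(0,\infty)\big).
\]
The interval $U_k$ meets no $I_m$ other than $I_{m(k)}$. By \eqref{eq:mono}, it follows that $W_k\subset E_{m(k)}$. In particular, the \emph{windows} $W_k$ are disjoint and $D(x^k)=0$. For $k\ge1$, the window $W_k$ contains the $\varrho/2$-neighborhood of $r(x^k)$.

A few radii need separate treatment, because errors at the generators would otherwise be amplified from one scale to the next. Let $T\ge1$ be a constant to be chosen, and assume $\Lambda\ge T/\varrho$. Let $\sigma_k=g_j$ with $j>4J+1$, and let $\sigma_{k'}$ be the inner partner among its parents. For $v\in U_{k'}$, let $x^k(v)$ be $x^k$ with $-\sigma_{k'}$ replaced by $-v$. By \eqref{eq:dr}, the derivative of $v\mapsto r(x^k(v))$ lies between $c$ and $\frac12$. Define
\[
F_k:=\Big\{r(x^k(v)):\ |v-\sigma_{k'}|\le\frac{T}{\Lambda a(\sigma_k)}\Big\}\subset W_k,\qquad F:=\bigcup_kF_k.
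\]
For these $v$ we have $D(x^k(v))\le CT/\Lambda$, since $D(x^k)=0$ and $|S|$, $|\varphi'|$ and $V'$ are all $O(a(\sigma_k))$ there.

On $(0,\infty)$, the measure $Lu$ is the sum of the following pieces, and we extend it to be Hermitian with no atom at $0$.
\begin{itemize}
\item \textbf{Standard pieces.} For each $m$, take $w_m^{-1}(r_m^{-1})_*(u|_{E_m\setminus F})$. This piece is carried by $I_m$ and takes values in $\iu^m\R$.
\item \textbf{Special pieces.} For each $F_k$, take the unique measure $\nu$ on $U_{k'}$, with values in $\iu\beta_{k'}\R$, such that the pushforward of
\begin{equation}\label{eq:special}
e^{-\Lambda D(x^k(v))}\,\beta_kw_{m(k)}\,\overline{\nu/\beta_{k'}}
\end{equation}
by $v\mapsto r(x^k(v))$ is $u|_{F_k}$. It exists because $\beta_kw_{m(k)}$ is imaginary.
\end{itemize}
A unit interval meets boundedly many $I_m$, and each $r_m$ is $1$-Lipschitz. Also, each piece sits at a distance from $0$ that is comparable to the radius it comes from. Therefore
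\begin{equation}\label{eq:lift}
\|Lu\|_{(p)}\le Ce^{CT}\|u\|_{(p)},\qquad p=0,1.
\end{equation}
The standard part of $Lu$ on $U_k$ depends only on $u|_{W_k}$. It has two properties that we will need:
\begin{itemize}
\item[(L1)] It takes values in $\beta_k\R$ if $\sigma_k$ is a partner or $k=0$, and in $\iu\beta_k\R$ otherwise. This follows from (W3).
\item[(L2)] If $\sigma_k=g_j$ with $j>4J+1$, then it vanishes within distance $cT/(\Lambda a(\sigma_k))$ of $\sigma_k$. This holds because $F_k$ was removed.
\end{itemize}

We will use two Banach spaces of real measures on $(0,\infty)$. Let $W^{\mathrm{in}}$ be the union of the windows of all inner nodes, and let $W^{\mathrm{par}}$ be the union of the windows of the inner partners. Define $Y$ and $Z$ by the norms
\[
\|u\|_Y:=\|u\|_{(0)}+\big\|u|_{(W^{\mathrm{in}})^c}\big\|_{(1)},\qquad
\|e\|_Z:=\|e\|_{(0)}+\big\|e|_{(W^{\mathrm{par}})^c}\big\|_{(1)}.
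\]

\subsection{The Main Terms}
Let $\Bc$ be the set of vectors equivalent to a point of some box $I_m\times(-y^m+[-\varrho,\varrho]^N)$. Let $\Bc'$ be the set of vectors equivalent to a point of some box $(g_j,-g_j,0,\ldots,0)+[-\varrho,\varrho]^n$. These two sets are disjoint. In a box of the first kind, we call the first coordinate the \emph{top} and the others \emph{lower} coordinates.

We expand $(b_0+Lu)^{\otimes n}$ in \eqref{eq:M} and sort the terms by their degree in $u$. Any purely imaginary product contributes nothing.

\begin{lemma}\label{lem:linear}
The terms of degree zero on $\Bc\cup\Bc'$ cancel. Write the sum of the terms of degree one on $\Bc\cup\Bc'$ as $u+Au$. One can choose $T$, independently of $\Lambda$, so that $I+A$ has a linear right inverse $\mathcal R:Z\to Y$ with $\|\mathcal R\|\le C$.
\end{lemma}
\begin{proof}
\emph{Degree zero.} Up to equivalence, the nonzero atoms of $b_0^{\otimes n}$ in $\Bc$ are the vectors $x^k$. Their class contributes $\re(\beta_kw_{m(k)})$ at the radius $r(x^k)$. By (W3), this vanishes unless $\sigma_k$ is a partner $h_j$, and then it equals $-nN$ by \eqref{eq:partner}. The atoms in $\Bc'$ are the $nN$ permutations of each $(g_j,-g_j,0,\ldots,0)$. By (W4), they contribute $nN$ at the same radius.

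\emph{Degree one.} Suppose first that $Lu$ is at the top of box $m$. The contribution is the pushforward by $r_m$ of $e^{-\Lambda D}\re(w_mLu|_{I_m})$. The standard piece with index $m$ gives $u|_{E_m\setminus F}$, because the defect vanishes where it is carried. The only other standard pieces on $I_m$ have indices $m\pm1$, and they give imaginary products. So do the special pieces, by (W3).

Next suppose that a special piece is in a lower coordinate and the top is a positive node. By (W5), this node is the generator for which the piece was defined. By \eqref{eq:special}, the contribution is $u|_{F_k}$. The terms found so far add up to $u$.

In every remaining term, the vector is obtained from $x^k$, or from $(g_j,-g_j,0,\ldots,0)$ with $h_j=\sigma_k$, by letting one coordinate range over a standard piece. In the first case this is a lower coordinate. In the second case, (L1) shows that the term vanishes unless it is one of the zero coordinates. By \eqref{eq:dr} and Lemma \ref{lem:basic}(iv), the radius moves by less than $\varrho/2$. Thus $Au$ is carried by $\bigcup_{k\ge1}W_k$, and $Au|_{W_k}$ depends only on the restrictions $u|_{W_{k'}}$ with $k'<k$.

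\emph{The inverse.} It follows that $u+Au=e$ can be solved recursively, with $u=e$ outside $\bigcup_{k\ge1}W_k$. Assume $\|e\|_Z\le1$, and put
\[
G_k:=|u|(W_k)/|w_{m(k)}|.
\]
The standard part of $Lu$ has mass at most $G_k$ on $U_k\cap(0,\infty)$. We must show that $G_k\le C$ for all $k$, and that $\sigma_kG_k\le C$ for the generators.

Fix $k_0$, depending only on $n$, so that for $k>k_0$ every corner among the parents of $\sigma_k$ is a generator $g_j$ with $j>4J+1$. For such $k$, all parents lie in $[c\sigma_k,\sigma_k/2]$. For $k\le k_0$, the recursion gives $G_k\le C$ directly. For $k>k_0$ there are three cases, and in each of them the constants are independent of $T$.

If $\sigma_k$ is a partner, then $\beta_kw_{m(k)}$ is real and none of its parents is a partner. By (L1), all terms coming from $x^k$ vanish. Only the zero coordinates in $\Bc'$ contribute, so $G_k\le C+CG_0\le C$.

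If $\sigma_k$ is a generator, then $\beta_kw_{m(k)}$ is imaginary. By (L1), its inner parent contributes nothing. For the other parents, (L2) and Theorem \ref{thm:structure} give $D\ge cT/\Lambda$ on the relevant vectors. Hence
\[
\sigma_kG_k\le C+Ce^{-cT}\max_{k'}\sigma_{k'}G_{k'},
\]
where $\sigma_{k'}$ runs over the generators among the parents. Choose $T$ with $Ce^{-cT}\le\frac12$. Induction then gives $\sigma_kG_k\le C$ for all generators.

Otherwise $\sigma_k$ is an inner node that is not a partner. Its amplitude and those of its parents have modulus one. The source $e$ and the corners among its parents add at most $C/\sigma_k$ to $G_k$. An inner parent $\sigma_{k'}$, if there is one, occurs in exactly one coordinate of $x^k$. It therefore adds at most $|w_{m(k)}|G_{k'}$ to $|Au|(W_k)$. We obtain
\[
G_k\le G_{k'}+C/\sigma_k,
\]
where the first term is absent if there is no inner parent. Since $\sigma_{k'}\le\sigma_k/2$, iterating this inequality produces a convergent geometric series. Thus $G_k\le C$.
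\end{proof}

\subsection{The Remaining Terms}
Fix $T$ as in Lemma \ref{lem:linear}, and write
\begin{equation}\label{eq:split}
\Ec(b_0+Lu)=u+Au+\Nc(u),\qquad\Nc(u)=\sum_{p=0}^n\Nc_p(u,\ldots,u).
\end{equation}
Here the $p$-linear map $\Nc_p$ collects the terms of degree $p$ that were not treated above.

\begin{lemma}\label{lem:nonlinear}
We have $\|\Nc_p\|_{Y^p\to Z}\le C$ for all $p$. Furthermore, the norms of $\Nc_0$ and $\Nc_1$ tend to $0$ as $\Lambda\to\infty$.
\end{lemma}
\begin{proof}
Let the arguments have norm at most one in $Y$. Split each factor $Lu$ into a \emph{bounded part} $L(u|_{W^{\mathrm{in}}})$ and a \emph{decaying part} $L(u|_{(W^{\mathrm{in}})^c})$. By \eqref{eq:lift}, all factors, including $b_0$, are bounded in $\|\cdot\|_{(0)}$, and the decaying parts are bounded in $\|\cdot\|_{(1)}$. The bounded parts are standard, and they are carried by the sets $\pm U_k$ with $\sigma_k$ inner. We divide $\R^n$ into three regions.

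\emph{The set $\Bc$.} By \eqref{eq:mono} and Lemma \ref{lem:basic}(iii), the points of $\Bc$ with radius in $[t,t+1]$ are covered by $C$ unit cubes. Every coordinate of such a point satisfies $1+|x_l|\ge c(1+t)$. Hence a term with at least one decaying factor is bounded in $\|\cdot\|_{(1)}$.

Now consider a term of degree at least two with no decaying factor. Since $y^m$ has at most one inner coordinate, the term has exactly two bounded factors. One is at the top, near an inner node $\sigma_k$, so that $m=m(k)$. The other is near the inner parent of $\sigma_k$, which is not a partner by (W5). The top factor takes values in $w_m^{-1}\R$, and by (L1) the other factor introduces one additional power of $\iu$. The product is imaginary, so the term vanishes.

\emph{The set $\Bc'$ and the vectors of type (B) outside $\Bc$.} Fix $j$, and write the vector as $(g_j+u_1,-g_j-u_2,z)$. Integration in $z$ gives a factor $C$ on $\Bc'$. Outside $\Bc'$ we have $D\ge|z|_1\ge\varrho$, and it gives a factor $Ce^{-\Lambda\varrho/2}$. Furthermore,
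\[
|r-\sqrt2g_j|\le|u_1|+|u_2|+|z|^2/g_j.
\]
By Lemma \ref{lem:basic}(ii), $|z|^2/g_j\le Cg_j^{-1/2}$ in this region. If one of the first two factors is $Lu$, then only its decaying part is present, and the term has mass $O(1/g_j)$. If both are $b_0$, then $u_1=u_2=0$, and the term is carried by the window of $h_j$ for all but finitely many $j$. So this region contributes at most $C$ to the norm in $Z$, and its part outside $\Bc'$ contributes at most $Ce^{-\Lambda\varrho/2}$.

\emph{All other vectors.} By Theorem \ref{thm:structure} and Lemma \ref{lem:basic}(ii), these satisfy $D(x)\ge c(1+|x|)^c$. Summing over unit cubes bounds their contribution in $\|\cdot\|_{(1)}$ by
\[
C\sum_{q\in\mathbb Z^n}(1+|q|)\exp\big(-c\Lambda(1+|q|)^c\big),
\]
which tends to $0$ as $\Lambda\to\infty$.

The terms $\Nc_0$ and $\Nc_1$ involve only vectors outside $\Bc\cup\Bc'$, so the second claim follows as well.
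\end{proof}

\begin{theorem}\label{thm:solve}
Let $\theta>0$. For all sufficiently large $\Lambda$, there is a Hermitian measure $b$ with $\|b-b_0\|_{(0)}\le\theta$ and $\Ec(b)=0$.
\end{theorem}
\begin{proof}
Consider the map $u\mapsto-\mathcal R\Nc(u)$ on the ball $\|u\|_Y\le\theta'\le1$. By Lemmas \ref{lem:linear} and \ref{lem:nonlinear}, its Lipschitz constant is at most $C(\theta'+\|\Nc_1\|)$, and its value at $0$ has norm at most $C\|\Nc_0\|$. Choose $\theta'$ small, and then $\Lambda$ large. The map is then a contraction of the ball, and its fixed point satisfies $u+Au+\Nc(u)=0$. By \eqref{eq:split} and \eqref{eq:lift}, the measure $b=b_0+Lu$ has the required properties.
\end{proof}

\section{Counterexamples to the $\chi^2$-Conjecture}
We can now return to the sample variance.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. For every $n\ge n_0$ and every $\delta\in(0,1)$, there is a real analytic, log-concave probability density $f$ such that:
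\begin{itemize}
\item $f$ is not Gaussian, $f$ has variance $1$, and $\|f/\gamma-1\|_\infty<\delta$;
\item $\|f\ast\gamma_t\|_n=\|\gamma\ast\gamma_t\|_n$ for every $t>0$;
\item if $X_1,\ldots,X_n$ are independent with density $f$, then $\sum_{l=1}^n(X_l-\overline X)^2$ has the $\chi^2_{n-1}$ distribution.
\end{itemize}
\end{theorem}
\begin{proof}
Take $b$ from Theorem \ref{thm:solve} with $\theta<1$, and define $M$ by \eqref{eq:M}. Then $M$ satisfies \eqref{eq:freq}. Since $\varphi\ge1$ at the nonzero nodes,
\begin{equation}\label{eq:close}
\int(1+\xi^2)e^{\xi^2/2}\,d|M-\delta_0|\le C(\theta+e^{-\Lambda}).
\end{equation}
Choose $\theta$ small and $\Lambda$ large, and define $f$ by \eqref{eq:density}. Proposition \ref{prop:reduction} and Lemma \ref{lem:profile} give the second and third properties. Since $\mathbb E\,Q(X)=(n-1)\operatorname{Var}X_1$, the variance is $1$.

The measure $e^{\xi^2/2}M$ has Gaussian decay, so $f/\gamma$ extends to an entire function. By \eqref{eq:close}, the function $f/\gamma-1$ and its first two derivatives are uniformly as small as we wish on $\R$. Hence $\|f/\gamma-1\|_\infty<\delta$, and $(\log f)''=-1+(\log(f/\gamma))''<0$.

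Suppose that $f$ were Gaussian. Its ratio to $\gamma$ is bounded above and below by positive constants, so $f=\gamma$. By uniqueness of the Fourier transform, $M$ would be a multiple of $\delta_0$. This is impossible, because $|b(\{1\})|\ge1-\theta>0$.
\end{proof}

\begin{corollary}\label{cor:wishart}
For $n\ge n_0$ and every dimension $p\ge1$, there is a non-Gaussian law on $\R^p$ with identity covariance for which $\sum_{l=1}^n(X_l-\overline X)(X_l-\overline X)^T$ has the standard Wishart distribution with $n-1$ degrees of freedom.
\end{corollary}
\begin{proof}
Use the density $f\otimes\gamma^{\otimes(p-1)}$. The matrix in question is the Gram matrix of the $p$ centered data columns. These are independent vectors in the hyperplane $\{S=0\}$, and the last $p-1$ of them are rotation invariant there. The law of the Gram matrix thus depends on the first column only through the law of its length. By Theorem \ref{thm:main}, that law is the same as for a normal sample.
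\end{proof}

\begin{remark}
By the results recalled in the introduction, $f$ is neither symmetric nor infinitely divisible, and its sample variance is not chi-square distributed for any other sample size. Theorem \ref{thm:main} shows that none of the additional hypotheses in \cite{Ruben74,Ruben75,Bondesson,GK} can simply be dropped.
\end{remark}

\section{Conclusion}
We identified the law of the sample variance with a one layer nonwindowed scattering transform, and we showed that this transform does not determine the Gaussian when $n$ is large. This disproves the $\chi^2$-conjecture for all but finitely many sample sizes. Our argument does not decide the cases $3\le n<n_0$. We did not compute $n_0$, and the parameters above would give a very large value. The construction relies on $n-1$ small frequencies costing much less than one large frequency, so small samples will probably require a different weight.

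\end{document}
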